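\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cO{{\cal O}}
\newcommand\cF{{\cal F}}
\newcommand\cH{{\cal H}}
\newcommand\cI{{\cal I}}
\newcommand\cJ{{\cal J}}
\newcommand\cK{{\cal K}}
\newcommand\cL{{\cal L}}
\newcommand\cY{{\cal Y}}
\newcommand\cZ{{\cal Z}}
\newcommand\M{{\mathbf M}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand\qed{\hfill$\square$}

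\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{kor}[thm]{Corollary}

\begin{document}

\title{Flat models of Hilbert modular varieties\\ of arbitrary level $\Gamma_0(\fn)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Let $F$ be a totally real field and $\fn$ any non-zero ideal of $\cO_F$. We show that the moduli space of isogenies of degree $\fn$ between Hilbert--Blumenthal abelian schemes is flat and Gorenstein. We then define cyclic isogenies by a determinant condition on the coordinate ring of the kernel. Their moduli space is a flat Cohen--Macaulay model of the Hilbert modular variety of level $\Gamma_0(\fn)$. There is no restriction on the residue characteristic, the ramification of $F$, or the exponents in $\fn$.

\section{Introduction}

One would like an integral model of a Shimura variety to solve a moduli problem and to be flat. These two requirements can conflict, especially at ramified primes. G\"ortz \cite{G} studied this question for Weil restrictions of $GL_n$ and $GSp_{2g}$, and proved that the local models of Pappas and Rapoport are topologically flat. Like the theory of Rapoport and Zink \cite{RZ} on which it rests, his paper concerns parahoric level. In that case a great deal is now known; see \cite{HSY}, \cite{YZZ} and the references there.

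For modular curves the theory goes well beyond parahoric level. Katz and Mazur \cite{KM} proved that the moduli spaces of isogenies and of cyclic isogenies of any given degree are flat. We prove the corresponding statements for all Hilbert modular varieties.

Let $F$ be totally real of degree $d$. Without level at $p$, the model is due to Rapoport \cite{R} and to Deligne and Pappas \cite{DP}; Vollaard \cite{V} compared the possible moduli conditions. Iwahori level was treated by Pappas \cite{P}. Once $\fn$ has a square factor, the level is no longer parahoric and the local model diagram of \cite{RZ} does not apply. The method of \cite{KM} does not apply either, since for $d>1$ the map which forgets the isogeny is in general neither finite nor flat.

Let $\cH$ be the Deligne--Pappas model over $\Z[1/N]$, where $N$ is an auxiliary level. Let $\cI(\fn)$ be the $\cH$-scheme of finite locally free $\cO_F$-stable subgroups $G\subset A$ of degree $\fn$ such that $A/G$ satisfies the Kottwitz condition. Precise definitions are in section \ref{defs}.

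\begin{thm}\label{A}
The scheme $\cI(\fn)$ is Gorenstein, and it is flat over $\Z[1/N]$ of pure relative dimension $d$.
\end{thm}

For $a\in\cO_F$, let $P_{a,\fn}(T)\in\Z[T]$ be the characteristic polynomial of the operator $g(x)\mapsto g(ax)$ on the $\Z$-valued functions on $\cO_F/\fn$. We call $G$ {\em cyclic} if
\begin{equation}\label{cyc}
\det\bigl(T-[a]^*\mid\cO_G\bigr)=P_{a,\fn}(T)\qquad\text{for all }a\in\cO_F .
\end{equation}
Here $\cO_G$ is regarded as a locally free module on the base. Let $\cY_0(\fn)\subset\cI(\fn)$ be the closed subscheme defined by (\ref{cyc}). Its generic fibre classifies subgroups which are \'etale locally isomorphic to $\cO_F/\fn$, so it is the Hilbert modular variety of level $\Gamma_0(\fn)$.

\begin{thm}\label{B}
The scheme $\cY_0(\fn)$ is flat over $\Z[1/N]$ and Cohen--Macaulay.
\end{thm}

For $F=\Q$, condition (\ref{cyc}) is therefore equivalent to cyclicity in the sense of \cite[Chapter 6]{KM}: both define flat closed subschemes of $\cI(\fn)$ with the same generic fibre. For squarefree $\fn$ one recovers the Iwahori level model. We make no assertion about normality, or about groups of higher rank.

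At unramified primes, Theorem \ref{A} follows from a count of equations and a bound for the dimension of the special fibre. This is the strategy used by Norman and Oort \cite{NO} for inseparable polarizations. The bound is proved in section \ref{dimension}. At ramified primes the equations form a module $\cK$ of rank $d$ which is not locally free. The key point, proved in section \ref{module}, is that all reflexive exterior powers of $\cK$ are maximal Cohen--Macaulay. They can then replace the Koszul complex.

In section \ref{cyclic} we deduce Theorem \ref{B}. The flat closure of the cyclic locus in $\cI(\fp^n)$ is linked to $\cI(\fp^{n-2})$, and we show that a single trace equation generates its ideal. In section \ref{dualizing} we determine the dualizing sheaf of $\cI(\fn)$.

\section{Definitions}\label{defs}

Fix a fractional ideal $\fc$ of $F$, with its natural positivity, and an integer $N\ge3$ prime to $\fn$. Let $\cH=\cH_\fc$ be the moduli scheme over $\Z[1/N]$ of abelian schemes $A$ of dimension $d$ with an action of $\cO_F$, a $\fc$-polarization $\lambda:A\otimes\fc\cong A^\vee$, and a full level $N$ structure. It is flat of pure relative dimension $d$ by \cite[Th\'eor\`eme 2.2]{DP}.

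The {\em Kottwitz condition} is the polynomial identity
$$\det\Bigl(\sum T_ia_i\mid\Lie A\Bigr)=\Nm_{F/\Q}\Bigl(\sum T_ia_i\Bigr),$$
where $(a_i)$ is a $\Z$-basis of $\cO_F$. It is automatic in characteristic $0$, so it holds on $\cH$. The stronger {\em Rapoport condition} asks that $\Lie A$ be locally free of rank one over $\cO_F\otimes\cO_S$, where $S$ is the base.

A finite locally free $\cO_F$-stable subgroup $G\subset A$ is the product of its primary parts $G_\fp$. It has {\em degree $\fn$} if $G_\fp$ has order $\Nm(\fp)^{v_\fp(\fn)}$ for every $\fp$.

\begin{Def}
$\cI(\fn)$ is the functor on $\cH$-schemes of subgroups $G\subset A$ of degree $\fn$ such that $A/G$ satisfies the Kottwitz condition.
\end{Def}

It is represented by a closed subscheme of the Hilbert scheme of $A[\Nm\fn]$, and so it is projective over $\cH$. Let $\cI(\fn)^\circ$ be the open subscheme where both $A$ and $A/G$ satisfy the Rapoport condition. It contains the generic fibre.

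Fix a prime $p\nmid N$, and put $k=\overline{\mathbb F}_p$ and $W=W(k)$. It suffices to prove Theorems \ref{A} and \ref{B} for the completed local rings at $k$-points, after base change to $W$. We have
$$\Lambda:=\cO_F\otimes W=\prod_{\fp\mid p}\ \prod_{j\in\Sigma_\fp}\Lambda_j,\qquad\Lambda_j=W[u]/(E_j(u)).$$
Here $\Sigma_\fp$ is the set of embeddings of $\cO_F/\fp$ in $k$. It has $f_\fp$ elements, which the Frobenius $\sigma$ permutes cyclically. The element $u$ is a uniformizer of $F_\fp$, and $E_j$ is an Eisenstein polynomial of degree $e_\fp$. Put $d_\fp=e_\fp f_\fp$.

The local model is $\M=\prod_j\M_j$. Its factor $\M_j$ classifies the $u$-stable local direct summands $\cF_j\subset(\Lambda_j\otimes\cO_S)^2$ on which $u$ has characteristic polynomial $E_j$. We write $\cF=\bigoplus\cF_j$. Since $\Hom_W(\Lambda,W)\cong\Lambda$, passing to the annihilator $\cF^\perp$ in the dual module gives an automorphism of $\M$.

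Let $A/k$ satisfy the Kottwitz condition. The de Rham cohomology $H=H^1_{\rm dR}$ of any deformation of $A$ with its $\cO_F$-action is free of rank two over $\cO_F\otimes\cO_S$ \cite[Lemme 1.3]{R}. Let $R_A$ be the universal ring for those deformations which satisfy the Kottwitz condition. We use the following standard consequence of Grothendieck--Messing theory (\cite{Me}, \cite[Chapter 3]{RZ}): {\em $R_A$ is isomorphic to a completed local ring of $\M$, in such a way that the Hodge filtration $\omega_A\subset H$ corresponds to $\cF\subset(\Lambda\otimes R_A)^2$.}

\section{A module on the product of two local models}\label{module}

We first recall the relation between $\M_j$ and matrices \cite[Theorem 4.1]{PR}; see also \cite{MWY}. Write $e=e_\fp$, and let $\mathbf N_j\subset\Mat_{e,W}$ be the scheme of matrices with characteristic polynomial $E_j$. Let $\widetilde\M_j$ be the $GL_e$-torsor of bases of $\cF_j$. Taking the matrix of $u$ gives a morphism
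\begin{equation}\label{smooth}
\widetilde\M_j\longrightarrow\mathbf N_j .
\end{equation}
It is smooth of relative dimension $2e$. Indeed, a point $X$ of $\mathbf N_j$ makes $\cO_S^e$ a $\Lambda_j$-module. The $\Lambda_j$-linear maps from it to $(\Lambda_j\otimes\cO_S)^2$ form a vector bundle of rank $2e$, because $\Lambda_j$ is self-dual, and $\widetilde\M_j$ is open in this bundle.

The characteristic polynomial map $\Mat_e\to\mathbb A^e$ is flat, and it is smooth at matrices with a cyclic vector. The other matrices have codimension at least $2$ in the nilpotent cone, which is the special fibre of $\mathbf N_j$. Thus $\M$ is a flat local complete intersection over $W$ of relative dimension $d$. The open subscheme $\M^\circ$ on which $\cF$ is invertible over $\Lambda\otimes\cO$ is smooth, and its complement has codimension at least $3$. In particular $\M$ is normal and Gorenstein.

It follows that the completed local ring of $\cH_W$ at a $k$-point is $R_A$. By rigidity it is a quotient of $R_A$, both rings have dimension $d+1$, and $R_A$ is a domain.

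On $\M\times_W\M$ we have the two pull-backs $\cF,\cF'$ of $\cF$. Put
$$\cK=\cF\otimes_{\Lambda\otimes\cO}\cF'=\bigoplus_j\cK_j .$$
This is locally free of rank $d$ over $\cO$ on $U=\M^\circ\times\M^\circ$. Let $\cZ_m$ be the direct image of $\ext^m_\cO\cK|_U$ under $U\hookrightarrow\M\times\M$.

\begin{stz}\label{mcm}
For $0\le m\le d$ the sheaf $\cZ_m$ is coherent and maximal Cohen--Macaulay. Moreover $\cZ_0=\cO$, $\cZ_1=\cK$, and $\cZ_d$ is invertible.
\end{stz}

The proof uses the action of symmetric polynomials on exterior powers, as studied by Laksov and Thorup \cite{LT}. For $0\le a\le e$ put
$$C=\Z[t_1,\dots,t_e]^{S_e},\qquad C_a=\Z[t_1,\dots,t_e]^{S_a\times S_{e-a}} .$$
The ring $C_a$ is a polynomial ring, free of rank $\binom ea$ over $C$. It is generated over $C$ by the symmetric polynomials in $t_1,\dots,t_a$.

Let $X$ be an endomorphism of a locally free module $Q$ of rank $e$ over a ring $R$. Its characteristic polynomial $\chi$ makes $R$ a $C$-algebra. Embed $\ext^aQ$ in $Q^{\otimes a}$ by antisymmetrization, and let $t_i$ act by $X$ on the $i$-th factor. The symmetric polynomials in $t_1,\dots,t_a$ preserve $\ext^aQ$.

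\begin{lem}\label{wedge}
i) This action makes $\ext^aQ$ a module over $R\otimes_CC_a$.

ii) Suppose $Q$ is free over $R[u]/(\chi)$ with basis $v$, where $u$ acts by $X$. Then $\ext^aQ$ is free over $R\otimes_CC_a$ with basis $\beta(v)=v\wedge uv\wedge\dots\wedge u^{a-1}v$. For $c\in R[u]$ we have $\beta(cv)=c(t_1)\cdots c(t_a)\,\beta(v)$.

iii) If $X$ is the generic matrix over $R=\Z[\Mat_e]$, then $\ext^aQ$ is flat over $C_a$.
\end{lem}

{\em Proof.} For i) it suffices to treat the generic matrix, and we may pass to an algebraic closure of the fraction field of $\Z[\Mat_e]$. There $X$ is diagonalizable. A symmetric polynomial acts on a wedge of eigenvectors by its value at the corresponding $a$ roots of $\chi$, and this evaluation factors through $C_a$.

In ii), $\ext^aQ$ is spanned by the antisymmetrized monomials in $t_1,\dots,t_a$ applied to $v^{\otimes a}$. Each of these is a symmetric polynomial times the Vandermonde determinant. So $\beta(v)$ generates, and it is a basis because the ranks over $R$ agree. The formula follows from $(cv)^{\otimes a}=c(t_1)\cdots c(t_a)v^{\otimes a}$.

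In iii), the ring $R'=R\otimes_CC_a$ is finite free over the regular ring $R$, and $\ext^aQ$ is free over $R$. Hence $R'$ is Cohen--Macaulay and $\ext^aQ$ is a maximal Cohen--Macaulay $R'$-module. Since $R'$ is flat over $C_a$, a regular system of parameters of a local ring of $C_a$ is a regular sequence in the local rings of $R'$ above it. It is then also regular on $\ext^aQ$, and the local flatness criterion applies. \qed

\medskip
{\em Proof of Proposition \ref{mcm}.} Let $\underline a=(a_j)$ with $0\le a_j\le\deg E_j$. Put
$$C_{\underline a}=\bigotimes_j\,(C_{a_j}\otimes_{C,E_j}W),\qquad\cF^{\underline a}=\bigotimes_j\ext^{a_j}\cF_j .$$
The ring $C_{\underline a}$ is finite free over $W$. It is local with residue field $k$, since each $E_j$ reduces to a power of $u$. The sheaf $\cF^{\underline a}$ is flat over $C_{\underline a}$, by Lemma \ref{wedge} iii), base change, and the smoothness of (\ref{smooth}). On $\M\times\M$ consider
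$$\cZ_{\underline a}=\cF^{\underline a}\otimes_{C_{\underline a}\otimes\cO}\cF'^{\,\underline a}.$$
On a product of affine open sets this is the tensor product over $C_{\underline a}$ of the two modules of sections. So it is flat over $C_{\underline a}$ as well.

We compute depths at closed points, using that the depth of a flat module is the depth of the base plus the depth of the fibre \cite[1.2.16]{BH}. The sheaf $\cF^{\underline a}$ is locally free on $\M$, so it has depth $d+1$. As $C_{\underline a}$ has depth $1$, the fibre $\cF^{\underline a}\otimes_{C_{\underline a}}k$ has depth $d$. The fibre of $\cZ_{\underline a}$ is the external tensor product over $k$ of two such modules, and has depth $2d$. Therefore $\cZ_{\underline a}$ has depth $2d+1=\dim\M\times\M$.

Locally on $U$ choose generators $v_j,v'_j$ of $\cF_j,\cF'_j$. By Lemma \ref{wedge} ii), the rule
$$\bigotimes_j\beta(v_j)\otimes\bigotimes_j\beta(v'_j)\longmapsto\bigotimes_j\beta(v_j\otimes v'_j)$$
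defines an isomorphism $\cZ_{\underline a}\cong\bigotimes_j\ext^{a_j}\cK_j$ which does not depend on the generators. These isomorphisms glue over $U$. A maximal Cohen--Macaulay sheaf is the direct image of its restriction to $U$, so
$$\cZ_m=\bigoplus_{\sum a_j=m}\cZ_{\underline a}.$$
The remaining assertions follow from $C_0=C_e=C$ and $C_1\otimes_{C,E_j}W=\Lambda_j$. \qed

\section{The dimension of the special fibre}\label{dimension}

Let $\kappa\supset k$ be algebraically closed, and let $A/\kappa$ satisfy the Kottwitz condition. Its contravariant Dieudonn\'e module is $D=\bigoplus D_j$, with $D_j$ free of rank two over $\Lambda_j\otimes_WW(\kappa)$. Write $\varphi$ for the Frobenius and $V=p\varphi^{-1}$. In $H=D/pD$, the Hodge filtration is $VD/pD$ and the conjugate filtration is $\varphi D/pD$.

For $j\in\Sigma_\fp$ the map $\varphi:D_j\to D_{\sigma j}$ has elementary divisors $u^{a_j},u^{e_\fp-a_j}$ with $0\le a_j\le e_\fp/2$. Put
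$$\delta_\fp(A)=\sum_{j\in\Sigma_\fp}a_j,\qquad\delta(A)=\sum_\fp\delta_\fp(A).$$
The Rapoport condition says that $\delta(A)=0$.

\begin{stz}\label{dim}
A $\kappa$-point $(A,G)$ of $\cI(\fn)$ is defined over a subfield of transcendence degree at most $d-\delta(A)-\delta(A/G)$ over $k$. In particular
$$\dim\cI(\fn)_k\le d,\qquad\dim\bigl(\cI(\fn)\setminus\cI(\fn)^\circ\bigr)_k\le d-1 .$$
\end{stz}

Following the idea of Oort's foliations \cite{O}, we separate the moduli of the isogeny class from the moduli within it.

For $j\in\Sigma_\fp$, the operator $\Phi=\varphi^{f_\fp}$ on $D_j[1/p]$ has slopes $s_\fp$ and $d_\fp-s_\fp$, where $u$ has valuation $1$ and $0\le s_\fp\le d_\fp/2$. Either $s_\fp$ is an integer or $s_\fp=d_\fp/2$. By the Dieudonn\'e--Manin classification over $F_\fp$, the numbers $s_\fp$ determine the isocrystal with its $\cO_F$-action.

\subsection{A member of the isogeny class with few moduli}

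\begin{lem}\label{leaf}
There is an $\cO_F$-linear isogeny of $p$-power degree between $A$ and an abelian variety $B$ which, together with its $\cO_F$-action, is defined over an algebraically closed subfield $\kappa_0\subset\kappa$ with $\trdeg_k\kappa_0\le\sum_\fp(d_\fp-2s_\fp)$.
\end{lem}

{\em Proof.} We first give a bound for any $B/\kappa$ satisfying the Kottwitz condition. Let $a_j$ be its invariants. Put $n_j=0$ if the Hodge and conjugate filtrations of $H_j$ coincide, and $n_j=e_\fp-2a_j$ otherwise. We claim that $B$ is defined over a field of transcendence degree at most $\sum n_j$.

Choose any polarization of $B$ and a level $N$ structure. Polarized abelian schemes with level structure and $\cO_F$-action have a moduli scheme locally of finite type over $k$. Let $S$ be a smooth dense open subscheme of the reduced closure of the point given by $B$, on which the $a_j$ are constant. The additional structures are rigid. So at a closed point of $S$ the Gauss--Manin connection embeds the tangent space in
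$$\bigoplus_j\Hom_{k[u]}(\omega_j,H_j/\omega_j).$$
The conjugate filtration is a horizontal subbundle. If it equals $\omega_j$ at the generic point, it does so on $S$, and the $j$-th component of every tangent vector vanishes. In any case
$$u^{e_\fp-a_j}H_j\subset\omega_j\subset u^{a_j}H_j$$
on $S$, and the outer terms are horizontal subbundles. So the $j$-th component lies in $\Hom_{k[u]}(\omega_j/u^{e_\fp-a_j}H_j,\ u^{a_j}H_j/\omega_j)$. Both modules are cyclic of length $e_\fp-2a_j$. Hence $\dim S\le\sum n_j$, which is the claim.

By Dieudonn\'e theory it remains to find, for each $\fp$, a Dieudonn\'e module with the given slopes and with $\sum_{j\in\Sigma_\fp}n_j\le d_\fp-2s_\fp$. Write $e,f,s$ for $e_\fp,f_\fp,s_\fp$, and let $x_j,y_j$ be a basis of $D_j$.

{\bf 1st case.} $s=ef/2$. Put $\varphi x_j=u^{\lfloor e/2\rfloor}y_{\sigma j}$ and $\varphi y_j=u^{\lceil e/2\rceil}x_{\sigma j}$. Then $\varphi^2D=pD$, so the slopes are equal and $\varphi D=VD$. All $n_j$ vanish.

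In the other cases $s$ is an integer, and we put
$$\varphi x_j=u^{b_j}x_{\sigma j},\qquad\varphi y_j=u^{e-b_j}y_{\sigma j},\qquad\text{with }\sum b_j=s .$$

{\bf 2nd case.} $s<ef/2$ and $s\le f\lfloor e/2\rfloor$. Choose $0\le b_j\le e/2$. Then $a_j=b_j$ and $\sum n_j\le ef-2s$.

{\bf 3rd case.} $e$ is odd and $s=f(e-1)/2+m$ with $0<m<f/2$. Take $b_j=(e+1)/2$ for $m$ indices, no two of which are cyclically adjacent, and $b_j=(e-1)/2$ for the others. Then $n_j\le1$ for all $j$. For $2m$ indices we have $b_{\sigma^{-1}j}=e-b_j$, hence $\varphi D_{\sigma^{-1}j}=VD_{\sigma j}$ and $n_j=0$. Thus $\sum n_j\le f-2m=ef-2s$. \qed

\subsection{Lattices in a fixed isocrystal}

Fix $B$ and $\kappa_0$ as in the lemma. They provide a descent of the isocrystal $D[1/p]$ to $\kappa_0$. For an algebraically closed field $\kappa_1$ between $\kappa_0$ and $\kappa$, call a lattice {\em $\kappa_1$-rational} if it descends to $W(\kappa_1)$. This property is preserved by $\varphi^{\pm1}$ and by powers of $u$.

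The next lemma is a rank two form of the dimension bound for affine Deligne--Lusztig varieties (compare \cite{Z}). We give a direct proof.

\begin{lem}\label{tree}
Let $A'/\kappa$ satisfy the Kottwitz condition, and view its Dieudonn\'e module $D'$ as a lattice in $D[1/p]$ by means of an $\cO_F$-linear isogeny. Then $D'$ is $\kappa_1$-rational for some $\kappa_1$ with $\trdeg_{\kappa_0}\kappa_1\le\sum_\fp s_\fp-\delta(A')$.
\end{lem}

{\em Proof.} We treat each $\fp$ separately. Fix $j\in\Sigma_\fp$, put $f=f_\fp$, and consider the Bruhat--Tits tree of $D_j[1/p]$. The $\kappa_1$-rational vertices form a subtree. The neighbours of such a vertex are the $\kappa$-points of a projective line over $\kappa_1$. So any one neighbour becomes rational after raising the transcendence degree by at most one.

For $0\le i\le f$ let $y_i$ be the vertex of $\varphi^{-i}D'_{\sigma^ij}$. We have to make all $y_i$ rational. Note that $y_f=\Phi^{-1}y_0$. The geodesics between successive $y_i$ form a walk of length
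$$L=d_\fp-2\delta_\fp(A').$$

Let $z$ be the $\kappa_0$-rational vertex nearest to $y_0$, and put $r=\dist(y_0,z)$. Then $z'=\Phi^{-1}z$ is the one nearest to $y_f$. We claim that the path $y_0,z,z',y_f$ does not backtrack. This is clear if $z\ne z'$ or $r=0$. Otherwise $\Phi$ acts on the neighbours of $z$ by a Frobenius map followed by an element of $PGL_2(\kappa_0)$, so its fixed points are $\kappa_0$-rational. The neighbour of $z$ in the direction of $y_0$ is not $\kappa_0$-rational. Hence it is not fixed, and the claim follows.

If $\Phi$ has elementary divisors $u^b,u^{d_\fp-b}$ on a lattice representing $z$, with $b\le d_\fp-b$, then both slopes are at least $b$. Thus $\dist(z,z')=d_\fp-2b\ge d_\fp-2s_\fp$, and
$$\ell:=\dist(y_0,y_f)\ge2r+d_\fp-2s_\fp .$$

An extension of transcendence degree at most $r$ makes $y_0$ rational. Then $y_f$ is rational too, and so is the geodesic from $y_0$ to $y_f$. Our walk crosses each edge of this geodesic, and it crosses each of its other edges at least twice. So there are at most $(L-\ell)/2$ other edges, and each costs at most one further transcendental. The total is at most
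$$r+\frac{L-\ell}2\le s_\fp-\delta_\fp(A').$$
This proves the lemma. \qed

\medskip
{\em Proof of Proposition \ref{dim}.} Apply Lemma \ref{tree} to $A$ and to $A/G$. Both Dieudonn\'e modules are rational over an algebraically closed field $\kappa_1$ with
$$\trdeg_k\kappa_1\le\sum_\fp(d_\fp-2s_\fp)+2\sum_\fp s_\fp-\delta(A)-\delta(A/G)=d-\delta(A)-\delta(A/G).$$
Since $A$ is related to $B$ by an isogeny of $p$-power degree, $A$ and the $p$-part of $G$ descend to $\kappa_1$. Homomorphisms of abelian varieties and torsion points of order prime to $p$ do not change under extension of algebraically closed fields. So the remaining data descend too. \qed

\section{Lifting of isogenies}\label{lifting}

We need a variant of the approximation complex of Herzog, Simis and Vasconcelos \cite{HSV}.

\begin{lem}\label{koszul}
Let $P$ be a Gorenstein local ring. Let $K$ be a finite $P$-module which is locally free of rank $d$ on an open set $U$ whose complement has codimension at least $2$. Put $Z_m=\Gamma(U,\ext^mK)$. Suppose that $Z_0,\dots,Z_d$ are maximal Cohen--Macaulay, that $Z_1=K$, and that $Z_d\cong P$.

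If the image of a linear form $o:K\to P$ is a proper ideal $\fa$ of height at least $d$, then $P/\fa$ is Gorenstein of dimension $\dim P-d$.
\end{lem}

{\em Proof.} The sections over $U$ of the Koszul complex of $o$ form a complex
$$0\to Z_d\to\dots\to Z_1\stackrel o\to Z_0=P\to0$$
with $H_0=P/\fa$. Exterior multiplication by $x\in K$ is a null-homotopy for $o(x)$, so $\fa$ kills the homology.

Suppose that $\bigoplus_{i>0}H_i\ne0$, and localize at a minimal prime of its support. This prime contains $\fa$, so all terms of the localized complex have depth at least $d$, while the higher homology has finite length. This contradicts the acyclicity lemma \cite[Lemme 1.8]{PS1}. Hence the complex resolves $P/\fa$, which therefore has depth at least $\dim P-d$. So $P/\fa$ is Cohen--Macaulay of that dimension.

As $P$ is Gorenstein, $\Ext^i_P(Z_m,P)=0$ for $i>0$. The canonical module $\Ext^d_P(P/\fa,Z_d)$ of $P/\fa$ is thus the cokernel of
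$$\Hom(Z_{d-1},Z_d)\to\Hom(Z_d,Z_d).$$
Exterior multiplication identifies this map with $\pm o:K\to P$; all the modules are reflexive, so it suffices to check this on $U$. The canonical module is therefore $P/\fa$. \qed

\medskip
Let $\alpha:A\to A'$ be an $\cO_F$-linear isogeny over $k$, where $A$ and $A'$ satisfy the Kottwitz condition. Put $P=R_A\widehat\otimes_WR_{A'}$, a Gorenstein ring of dimension $2d+1$. Let $\omega\subset H$ and $\omega'\subset H'$ be the universal Hodge filtrations over $P$, and put
$$K=\omega'\otimes_{\Lambda\otimes P}(H/\omega)^\vee .$$
Since $(H/\omega)^\vee=\omega^\perp$, the pair $(P,K)$ is a completion of $(\M\times\M,\cK)$. By Proposition \ref{mcm} it satisfies the hypotheses on $P$ and $K$ in Lemma \ref{koszul}.

For $c\in\cO_F$, let $\fa(c\alpha)\subset P$ be the ideal of the closed formal subscheme over which $c\alpha$ deforms.

\begin{lem}\label{obstruction}
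There is a $P$-linear form $o:K\to P$ with image $\fa=\fa(\alpha)$ such that
$$\fa(c\alpha)+\fa^2=o(cK)+\fa^2\qquad\text{for all }c\in\cO_F .$$
\end{lem}

{\em Proof.} Give the square-zero ideal $\fa/\fa^2$ its trivial divided powers. They are nilpotent, also for $p=2$. So Grothendieck--Messing theory \cite{Me} applies modulo each power of the maximal ideal, and we may pass to the limit.

The deformation of $\alpha$ over $P/\fa$ induces an $\cO_F$-linear map $H'/\fa^2\to H/\fa^2$. Since $H'$ is free over $\Lambda\otimes P$, this lifts to a $\Lambda\otimes P$-linear map $\psi:H'\to H$. The resulting map $\omega'\to H/\omega$ defines the form $o$.

The homomorphism $c\alpha$ deforms over a ring between $P/\fa^2$ and $P/\fa$ exactly when $c\psi$ maps $\omega'$ into $\omega$ there. This is the displayed equality. For $c=1$ it reads $\fa=o(K)+\fa^2$, so $\fa=o(K)$ by Nakayama's lemma. \qed

\medskip
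{\em Proof of Theorem \ref{A}.} Let $(A,G)$ be a $k$-point of $\cI(\fn)_W$, and let $\alpha:A\to A'=A/G$. The completed local ring of $\cH_W$ is $R_A$, and deforming the pair $(A,G)$ is the same as deforming $\alpha$. So the completed local ring of $\cI(\fn)_W$ is $P/\fa$.

By Proposition \ref{dim}, $\dim P/(\fa,p)\le d$. Hence $\dim P/\fa\le d+1$, and $\fa$ has height at least $d$. By Lemmas \ref{koszul} and \ref{obstruction}, $P/\fa$ is Gorenstein of dimension $d+1$. Now $p$ is part of a system of parameters of this Cohen--Macaulay ring, so it is not a zero divisor. \qed

\medskip
{\em Remark.} At a point of $\cI(\fn)^\circ$ the ring $P$ is regular and $K$ is free of rank one over $\cO_F\otimes P$. There $\fa$ is generated by a regular sequence of length $d$, and $o$ induces an isomorphism
\begin{equation}\label{conormal}
K/\fa K\cong\fa/\fa^2 .
\end{equation}

\section{The cyclic case}\label{cyclic}

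We begin with two elementary properties of condition (\ref{cyc}).

\begin{lem}\label{easy}
i) $G$ is cyclic if and only if every $G_\fp$ is cyclic.

ii) If the order of $G$ is invertible on the base, then $G$ is cyclic if and only if it is \'etale locally isomorphic to $\cO_F/\fn$.
\end{lem}

{\em Proof.} i) We have $\cO_G=\bigotimes\cO_{G_\fp}$, and the characteristic polynomial of a tensor product is given by universal formulas in those of the factors. This gives one implication. For the other, choose $a$ to act in a prescribed way on the $\fp$-parts of $G$ and $\cO_F/\fn$, and by zero on the other parts. Since $[0]^*$ is a projector of rank one, both sides of (\ref{cyc}) are those for $G_\fp$ multiplied by the same power of $T$.

ii) The condition is clearly sufficient. For necessity we may assume that $\fn=\fp^n$ with $\fp\mid p$ and $n\ge1$, and that the base is an algebraically closed field of characteristic different from $p$. Let $\varpi\in\cO_F$ have $v_\fp(\varpi)=1$. Then $1+\varpi$ acts on $G$ and on $\cO_F/\fp^n$ by permutations of $p$-power order. Roots of unity of $p$-power order remain distinct in the base field, so (\ref{cyc}) implies that the two permutations have the same characteristic polynomial over $\Z$. They then have the same number of fixed points. Thus $G[\fp]$ has order $\Nm\fp$, and $G\cong\cO_F/\fp^n$. \qed

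\medskip
Now let $\fp\mid p$, $q=\Nm\fp$ and $n\ge1$, and write $\cI=\cI(\fp^n)_W$. Choose $\varpi\in\cO_F$ with $v_\fp(\varpi)=1$ which is a unit at the other primes above $p$. Consider the function
$$\theta=\Tr\bigl([1+\varpi]^*\mid\cO_G\bigr)-q\ \in\Gamma(\cI,\cO_\cI).$$
On the generic fibre the trace is the order of $G[\fp]$. So there $\theta=0$ where $G$ is cyclic, and $\theta=q^2-q$ on the complement, which is the locus where $G\supset A[\fp]$.

\begin{stz}\label{trace}
The zero scheme of $\theta$ is flat over $W$ and Cohen--Macaulay, and it is equal to $\cY_0(\fp^n)_W$.
\end{stz}

{\em Proof.} It suffices to prove the first two assertions. Indeed, (\ref{cyc}) implies $\theta=0$. Conversely, (\ref{cyc}) holds on the generic fibre of the zero scheme, hence on all of it once it is flat. For $n=1$, Theorem \ref{A} gives $\theta=0$ and we are done. Let $n\ge2$.

Let $\cI'\subset\cI$ be the closed subscheme where $A[\fp]\subset G$, and let $\cJ$ be its ideal. Multiplication by $\varpi$ is an isogeny of $A[\fp^\infty]$ with kernel $A[\fp]$. It gives a bijection $G\mapsto G'=\varpi G$ from subgroups of degree $\fp^n$ containing $A[\fp]$ to subgroups of degree $\fp^{n-2}$. The induced isogeny $A/G\to A/G'$ has degree prime to $p$, so it identifies Lie algebras and deformation rings. Thus
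$$\cI'\cong\cI(\fp^{n-2})_W .$$
By Theorem \ref{A}, $\cI$ and $\cI'$ are flat and Gorenstein of the same dimension.

We now use linkage, as in \cite{PS2}. Put
$$\cL=\Ann\cJ={\cal H}om(\cO_{\cI'},\cO_\cI).$$
Locally this is a canonical module of $\cI'$, so it is an invertible $\cO_{\cI'}$-module. Both $\cO_{\cI'}$ and $\cJ$ are maximal Cohen--Macaulay over $\cO_\cI$. Dualizing $0\to\cJ\to\cO_\cI\to\cO_{\cI'}\to0$ therefore gives
$$\cO_\cI/\cL\cong{\cal H}om(\cJ,\cO_\cI).$$
This module is maximal Cohen--Macaulay and has no $p$-torsion. It remains to show that $\theta$ generates $\cL$.

The relations $\theta\cJ=0$ and $\theta|_{\cI'}=q(q-1)$ hold on the generic fibres, hence everywhere by flatness. So $\theta$ is a section of the line bundle $\cL$ on $\cI'$. Let $\Delta\subset\cI'$ be its vanishing locus as such a section. It lies in the special fibre.

Consider a $k$-point of $\cI(\fp^{n-2})^\circ$, given by $\alpha':A\to A/G'$. Use the notation of section \ref{lifting} for $\alpha'$. The completed local rings of $\cI'$ and $\cI$ are $P/\fa'$ and $P/\fa$, where
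$$\fa'=\fa(\alpha'),\qquad\fa=\fa(\varpi\alpha').$$
By the remark in section \ref{lifting}, they are generated by regular sequences $y_1,\dots,y_d$ and $x_1,\dots,x_d$ respectively. Write $x_i=\sum c_{il}y_l$. Wiebe's theorem \cite[2.3.10]{BH} states that
$$(\fa:\fa')=\fa+\bigl(\det(c_{il})\bigr).$$
So $\theta_0=\det(c_{il})$ generates the completed stalk of $\cL$.

The image of $\theta_0$ in $P/\fa'$ generates the zeroth Fitting ideal of the $P/\fa'$-module $\fa'/(\fa+\fa'^2)$. By Lemma \ref{obstruction} and (\ref{conormal}), this module is
$$K/(\varpi K+\fa'K)\cong(\cO_F/\varpi)\otimes_\Z P/\fa'.$$
Its Fitting ideal is generated by $\Nm_{F/\Q}(\varpi)$, which is $q$ times a unit. Thus both $\theta_0$ and $\theta$ restrict to $q$ times a unit in $P/\fa'$. Since $q$ is not a zero divisor there, $\theta$ is a unit multiple of $\theta_0$.

Hence $\Delta$ does not meet $\cI(\fp^{n-2})^\circ$, and Proposition \ref{dim} gives $\dim\Delta\le d-1$. But $\Delta$ is locally defined by one equation in $\cI'$, whose local rings at $k$-points have dimension $d+1$. So $\Delta$ is empty. \qed

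\medskip
{\em Proof of Theorem \ref{B}.} Consider a $k$-point $(A,G)$ of $\cY_0(\fn)_W$. By Lemma \ref{easy}, the part of $G$ prime to $p$ deforms uniquely and remains cyclic. The Serre--Tate theorem and the decomposition $A[p^\infty]=\prod A[\fp^\infty]$ give $R_A=\widehat\bigotimes_{\fp\mid p}R_\fp$, with each $R_\fp$ flat over $W$ and Cohen--Macaulay.

In the same way, using Lemma \ref{easy} i), the completed local ring of $\cY_0(\fn)_W$ is $\widehat\bigotimes_{\fp\mid p}T_\fp$. Here $T_\fp$ classifies the deformations of $(A[\fp^\infty],G_\fp)$ subject to our conditions. If $\fp\nmid\fn$, then $T_\fp=R_\fp$. If $\fp\mid\fn$, then
$$T_\fp\ \widehat\otimes\ \widehat\bigotimes_{\fq\ne\fp}R_\fq$$
is a completed local ring of $\cY_0(\fp^{v_\fp(\fn)})_W$. It is $W$-flat and Cohen--Macaulay by Proposition \ref{trace}, and it is faithfully flat over $T_\fp$. So every $T_\fp$ is $W$-flat and Cohen--Macaulay, and hence so is their completed tensor product. \qed

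\begin{kor}
Suppose all primes dividing $\fn$ lie above $p$. Then every $k$-point $(A,G)$ of $\cI(\fn)$ lifts to the ring of integers of a finite extension of $W[1/p]$, in such a way that the geometric generic fibre of the lifted subgroup is isomorphic to $\cO_F/\fn$.
\end{kor}

{\em Proof.} In the notation above, $\theta$ vanishes outside $\cI'$ and equals $q(q-1)$ on $\cI'$. So it vanishes at every $k$-point, and each $G_\fp$ is cyclic by Proposition \ref{trace}. Thus $(A,G)$ is a point of $\cY_0(\fn)$, which is flat and of finite type. \qed

\medskip
{\bf Example.} Let $S$ be a scheme over $\cH_W$, and let $G=A[\fp]$, a subgroup of degree $\fp^2$. Then $\theta=q(q-1)$. So $A[\fp]$ is cyclic if and only if $\Nm\fp=0$ in $\cO_S$.

\section{The dualizing sheaf}\label{dualizing}

We return to the base $\Z[1/N]$. Let $\alpha:A\to A'=A/G$ be the universal isogeny over $\cI(\fn)$.

Define a quasi-isogeny $\lambda':A'\otimes\fn\fc\to A'^\vee$ by requiring $\alpha^\vee\circ\lambda'\circ(\alpha\otimes1)$ to be the composite of $A\otimes\fn\fc\to A\otimes\fc$ with $\lambda$. At a complex point, passing from $A$ to $A'$ multiplies $\ext^2_{\cO_F}H_1$ by $\fn^{-1}$. So $\lambda'$ is an isomorphism on the generic fibre. The locus where a quasi-isogeny and its inverse are homomorphisms is a closed subscheme, so by flatness $\lambda'$ is an isomorphism everywhere. It is symmetric and positive because $\lambda$ is. We obtain a Hecke correspondence
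$$\cH_\fc\longleftarrow\cI(\fn)\longrightarrow\cH_{\fn\fc}.$$
The following extends to all degrees the Kodaira--Spencer isomorphism, which Diamond \cite{D} established for splitting models at Iwahori level.

\begin{stz}
The dualizing sheaf of $\cI(\fn)$ over $\Z[1/N]$ is isomorphic to $\det\omega_A\otimes\det\omega_{A'}$.
\end{stz}

{\em Proof.} Both sheaves are invertible on the Gorenstein scheme $\cI(\fn)$. By Proposition \ref{dim} the complement of $\cI(\fn)^\circ$ has codimension at least $2$, so it suffices to compare them on $\cI(\fn)^\circ$.

By rigidity, the morphism $\cI(\fn)^\circ\to\cH_\fc\times\cH_{\fn\fc}$ is unramified. It lands in the smooth locus, and by the remark in section \ref{lifting} it is \'etale locally a regular immersion of codimension $d$. Let $\cal C$ be its conormal bundle.

The obstruction to extending $\alpha$ to the first infinitesimal neighbourhood is a canonical $\cO_F$-linear map $\omega_{A'}\to\Lie A^\vee\otimes\cal C$. It gives a map
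$$\omega_{A'}\otimes_{\cO_F\otimes\cO}\omega_{A^\vee}\longrightarrow\cal C,$$
which is an isomorphism by (\ref{conormal}). The cotangent bundles of the two factors pull back to $\omega_A\otimes_{\cO_F\otimes\cO}\omega_{A^\vee}$ and $\omega_{A'}\otimes_{\cO_F\otimes\cO}\omega_{A'^\vee}$.

Since $\det_\Z\cO_F$ is trivial, the determinant over $\cO$ of an invertible $\cO_F\otimes\cO$-module is its norm, and is therefore multiplicative. The adjunction formula now gives $\det\omega_A\otimes\det\omega_{A'^\vee}$ for the dualizing sheaf. Finally, $\lambda'$ identifies $\omega_{A'^\vee}$ with a twist of $\omega_{A'}$ by a fractional ideal of $F$, whose norm is a trivial line bundle. \qed

\end{document}
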